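\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newenvironment{proof}{\par\noindent{\it Proof:}}{\hfill$\blacksquare$\par\medskip}
\allowdisplaybreaks

\begin{document}
\title{Optimal Download Cost and Minimum Message Length\\ of Private Linear Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private linear computation, a user obtains a linear combination of $K$ messages, each made of $L$ symbols from $\F_q$, from $N$ replicated databases, none of which may learn anything about the coefficients. The capacity is known to be $C=(1+1/N+\cdots+1/N^{K-1})^{-1}$, as in private information retrieval (PIR). However, the known general capacity achieving scheme needs $L=N^M$ for $M$ candidate combinations, which is doubly exponential in $K$ when all combinations are allowed. We show that for every field and every $L$ the optimal worst case download cost is $\lceil L/C\rceil$. In particular, $L=N^{K-1}$ suffices for capacity, whatever $M$ is. We then turn to the expected download cost, for which PIR reaches capacity already at $L=N-1$, and show that this saving disappears when all combinations are allowed. For $q\ge3$, a capacity achieving linear scheme exists if and only if $N^{K-1}$ divides $L$. For arbitrary schemes, linear or not, the minimum length is $1$ if $N=q=2$ and is exponential in $K$ for every other pair $(N,q)$. For fixed $q>N$ it is $\Theta(N^K)$.
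\end{abstract}

\section{Introduction}
The private computation problem \cite{SJ_PC}, also called private function retrieval \cite{MM}, involves $K$ messages that are replicated at $N$ non-colluding databases, and a user who wants one of $M$ candidate functions of the messages without disclosing the choice to any single database. Private information retrieval (PIR) \cite{CGKS,SJ_PIR} is the case where the candidates are the messages themselves. The problem has been studied with coded storage \cite{OLRK}, colluding databases \cite{Karpuk} and non-linear functions \cite{RK,YLR}. Our subject is the basic setting, where the candidates are linear combinations over $\F_q$. The rate of a scheme is the message length $L$ divided by the number of downloaded symbols, and the capacity is the supremum of rates. Sun and Jafar \cite{SJ_PC} proved that the capacity equals that of PIR,
\begin{equation}
C=\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)^{-1}.\label{eq:C}
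\end{equation}
Their scheme uses $L=N^M$. When every combination is a candidate, $M=(q^K-1)/(q-1)$ up to scaling, so this length is doubly exponential in $K$. Mirmohseni and Maddah-Ali \cite{MM} reach capacity with $L=2^{K+1}$ when $N=q=2$, but their scheme for general parameters falls short of capacity.

The message length needed for capacity, also called the subpacketization, is well understood for PIR. It is $N^{K-1}$ if the download is measured in the worst case \cite{SJ_L}. If answers may vary in length and the download is measured in expectation, it drops to $N-1$ \cite{TSC}. Related results cover colluding databases \cite{ZX,DPKK} and limited storage \cite{ZYTM}. For private computation, to our knowledge, the minimum length has not been determined under either measure. In this work we show that the optimal worst case download cost is $\lceil L/C\rceil$ for every $L$, so that the minimum length under this measure is $N^{K-1}$. We also show that, unlike in PIR, variable length answers do not remove the exponential growth in $K$. The single exception is the case of two databases and binary coefficients.

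{\it Notation: We write $[a:b]=\{a,a+1,\dots,b\}$ and $\F=\F_q$, where $q=p^s$ and $p$ is prime. Entropies are in $q$-ary units. The span of a vector $x$ is $\spn{x}$. For matrices of equal size, $\langle A,B\rangle=\sum_{k,l}A_{kl}B_{kl}$. For a subspace $U$ of column vectors in $\F^K$, $U^L$ is the space of $K\times L$ matrices whose columns lie in $U$, and a $U$-coset is a coset of $U^L$ in $\F^{K\times L}$. For a row vector $c$, $c^\perp=\{x\in\F^K:cx=0\}$.}

\section{Problem Statement}
Let $N,K\ge2$. The messages $W_1,\dots,W_K\in\F^L$ are the rows of a uniformly distributed matrix $W\in\F^{K\times L}$, which is stored at each of $N$ databases. A set $\mathcal{C}$ of non-zero row vectors that spans $\F^K$ is known to everyone. The user has a demand $c\in\mathcal{C}$ and wants
\[
cW=c_1W_1+\cdots+c_KW_K .
\]
The user draws queries $Q^{[c]}_1,\dots,Q^{[c]}_N$ from finite sets, independently of $W$. Database $n$ receives $Q_n^{[c]}$ and returns a string $A_n^{[c]}$ over $\F$. This string is a function of $Q_n^{[c]}$ and $W$, and its length $|A_n^{[c]}|\ge0$ is determined by $Q_n^{[c]}$. We require
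\begin{align}
&[\text{Correctness}]&&cW\text{ is determined by }c\text{ and the }N\text{ queries and answers},\label{eq:corr}\\
&[\text{Privacy}]&&\text{for each }n,\text{ the distribution of }Q_n^{[c]}\text{ does not depend on }c.\label{eq:priv}
\end{align}
A scheme is \emph{linear} if, for every fixed query, the answer is an $\F$-linear function of $W$.

The \emph{worst case download cost} is the largest possible value of $\sum_n|A_n^{[c]}|$, and $D_L$ denotes its minimum over all schemes. The \emph{expected download cost} is $\sum_n\E|A_n^{[c]}|$, which by (\ref{eq:priv}) does not depend on $c$. We call a scheme \emph{capacity achieving} if its expected download cost is $L/C$.

\section{Results}
\subsection{Worst Case Download Cost}
Our first result holds for every set of candidates.

\begin{theorem}\label{thm:worst}
For all $N,K\ge2$, every finite field, every spanning set $\mathcal{C}$ and every $L\ge1$, the optimal worst case download cost of private linear computation is $D_L=\lceil L/C\rceil$. It is attained by a linear scheme.
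\end{theorem}

Section \ref{sec:conv} gives the converse. Section \ref{sec:ach} constructs a scheme for $L=N^{K-1}$, and Section \ref{sec:arb} extends it to all lengths. We note the following consequences.

\begin{enumerate}
\item We have $L/C=L(1+N+\cdots+N^{K-1})/N^{K-1}$, and $1+N+\cdots+N^{K-1}$ is coprime to $N$. So $D_L=L/C$ exactly when $N^{K-1}$ divides $L$.
\item The length needed for capacity does not depend on the number of candidates. For $N=2$, $K=4$ and all $M=40$ combinations over $\F_3$, the scheme of \cite{SJ_PC} uses $2^{40}$ symbols per message, whereas $8$ suffice.
\item If $\mathcal{C}$ is the standard basis, we obtain the PIR formula of \cite{SJ_L} for finite field alphabets. Thus, in terms of worst case download, linear computation costs no more than retrieval at any message length.
\end{enumerate}

\subsection{Expected Download Cost}
For the expected download cost the integrality argument above is not available, since an expectation need not be an integer. The next two theorems concern the case where \emph{every non-zero vector of $\F^K$ is a candidate}.

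\begin{theorem}\label{thm:lin}
Let $\mathcal{C}=\F^K\setminus\{0\}$ and $q\ge3$. A capacity achieving linear scheme with message length $L$ exists if and only if $N^{K-1}$ divides $L$.
\end{theorem}

\begin{theorem}\label{thm:gen}
Let $\mathcal{C}=\F^K\setminus\{0\}$ and $q=p^s$, and allow arbitrary schemes.
\begin{enumerate}
\item[(a)] If $N=q=2$, a capacity achieving scheme exists for every $L\ge1$.
\item[(b)] If $(N,q)\ne(2,2)$, every capacity achieving scheme has $sL\ge2^{K-1-\lfloor\log_qN\rfloor}$.
\item[(c)] If $t\ge2$ is an integer with $q^{t-1}\ge N^{t+3}$, every capacity achieving scheme has $sL\ge N^{K+1-t}$.
\end{enumerate}
\end{theorem}

These are proved in Sections \ref{sec:lin} and \ref{sec:gen}. Write $L_{\min}$ for the least message length of a capacity achieving scheme, linear or not. By Theorem \ref{thm:worst}, $L_{\min}\le N^{K-1}$.

\begin{enumerate}
\item For every fixed $(N,q)\neq(2,2)$ we have $\log L_{\min}=\Theta(K)$, while PIR needs only $N-1$ symbols \cite{TSC}. The two problems have the same capacity, but their message lengths are exponentially far apart.
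\item An integer $t$ as in (c) exists whenever $q>N$, and it does not depend on $K$. Hence $L_{\min}=\Theta(N^K)$ for fixed $q>N$.
\item If $q$ is prime, then $L_{\min}=N^{K-1}$ exactly in two cases: when $N=2$ and $q\ge3$, by (b), and when $q\ge N^5$, by (c) with $t=2$.
\item The lower bounds concern zero error and exact attainment of capacity. The slightly smaller rate $1-1/N$ is available at $L=N-1$ (see Section \ref{sec:arb}).
\end{enumerate}

\section{Proof of Theorem \ref{thm:worst}: Converse}\label{sec:conv}
Choose a basis of $\F^K$ inside $\mathcal{C}$. The corresponding $K$ combinations are independent and uniform on $\F^L$, so a scheme restricted to these demands is a PIR scheme for $K$ messages. By \cite{SJ_PIR}, every such PIR scheme downloads at least $L/C$ symbols in expectation. The worst case download is an integer that is no smaller, so $D_L\ge\lceil L/C\rceil$.

\section{Proof of Theorem \ref{thm:worst}: Achievability for $L=N^{K-1}$}\label{sec:ach}
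As in \cite{SJ_PC}, the answers consist of blocks of signed sums arranged in a tree, where each block provides side information for its children. As in \cite{SJ_L}, the tree starts at only one database, which saves a factor of $N$ in length. The difference from \cite{SJ_PC} lies in the blocks. There, they are indexed by subsets of the $M$ candidates. Here, they are built on exterior powers of the $K$-dimensional coefficient space, so they have the same form in every basis. The user can therefore decode in a basis that contains the demand. This change of basis is hidden by a random invertible matrix, a device used for colluding databases in \cite{SJ_T}.

\subsection{Examples}
\subsubsection*{$K=2$ Messages, $N=2$ Databases, $L=2$ Symbols Per Message}
The user privately draws a uniformly random basis $y_1,y_2$ of $\F^2$. Put $a_i=W_1y_i^T$ and $b_i=W_2y_i^T$. The downloads are as follows, where $\lambda\in\F$.
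\[
\begin{array}{|c|c|c|}\hline
\text{Demand}&\text{DB1}&\text{DB2}\\\hline
W_1+\lambda W_2&a_1,\ b_1&a_2-(b_1-\lambda b_2)\\\hline
W_2&a_1,\ b_1&a_1-b_2\\\hline
\end{array}
\]
In the first case the user recovers $a_1+\lambda b_1$ and $a_2+\lambda b_2$, and in the second case $b_1$ and $b_2$. DB1 always sees one uniform non-zero vector. DB2 is always asked for $W_1u^T-W_2v^T$, where $(u,v)$ is a uniform basis. The download is $3=L/C$.

\subsubsection*{$K=3$ Messages, $N=2$ Databases, $L=4$ Symbols Per Message}
The user extends the demand $c$ to a basis $c,e',e''$ and draws a uniform basis $y_1,\dots,y_4$ of $\F^4$. Put $a_i=cWy_i^T$, $b_i=e'Wy_i^T$ and $d_i=e''Wy_i^T$. The databases answer in the standard basis, as described below. After recombining the symbols within each block, the user holds
\[
\begin{array}{|c|c|}\hline
\text{DB1}&\text{DB2}\\\hline
a_1,\ b_1,\ d_1&a_2-b_1,\quad a_3-d_1,\quad b_3-d_2\\
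a_4-b_3+d_2&\\\hline
\end{array}
\]
These $7=L/C$ symbols determine $a_1,\dots,a_4$.

\subsection{Definitions and Additional Notation}
\noindent{\bf [Symbols]} Let $\cE=\F^K$ be the space of coefficient vectors. The tensor $e\otimes y\in\cE\otimes\F^L$ stands for the symbol $eWy^T$, and this is extended linearly.

\medskip\noindent{\bf [The Map $\partial$]} For $k\ge1$, define $\partial:\Lambda^k\cE\to\cE\otimes\Lambda^{k-1}\cE$ by
\[
\partial(e_1\wedge\cdots\wedge e_k)=\sum_{i=1}^k(-1)^{i-1}e_i\otimes(e_1\wedge\cdots\wedge\widehat{e_i}\wedge\cdots\wedge e_k),
\]
where the hat marks an omitted factor, and let $\partial=0$ on $\Lambda^0\cE=\F$. The right side is multilinear and alternating, so $\partial$ is well defined over every field. Separating the first term of the sum gives
\begin{equation}
\partial(c\wedge\omega)=c\otimes\omega-\big(1\otimes(c\wedge\cdot)\big)\partial\omega.\label{eq:leib}
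\end{equation}

\noindent{\bf [Blocks]} A block of order $k$ is specified by a linear map $f:\Lambda^{k-1}\cE\to\F^L$. A database answers it with the $\binom Kk$ symbols $(1\otimes f)\partial\xi$, where $\xi$ runs over the standard basis of $\Lambda^k\cE$. By linearity, the user then knows $(1\otimes f)\partial\xi$ for every $\xi\in\Lambda^k\cE$.

\medskip\noindent{\bf [Words]} A word of length $|\tau|=k\in[1:K]$ is a sequence $\tau=(n_1,\dots,n_k)$ in $[1:N]$ with $n_1=1$ and $n_{i+1}\ne n_i$ for all $i$. There are $(N-1)^{k-1}$ words of length $k$. For $k\ge2$, the parent $\tau^-$ is obtained by deleting the last letter.

\subsection{Query Generation}
Given $c$, choose a complement $\cE'$, so that $\cE=\spn c\oplus\cE'$. The space $\bigoplus_\tau\Lambda^{|\tau|-1}\cE'$, with one summand for each word, has dimension
\[
\sum_{k=1}^K(N-1)^{k-1}\binom{K-1}{k-1}=N^{K-1}=L.
\]
The user draws a uniformly random isomorphism $G$ from this space onto $\F^L$. Let $g_\tau$ be its restriction to the summand of $\tau$. For the word $\tau=(1)$, put $f_\tau=g_\tau$. For a word $\tau$ of length $k\ge2$, each element of $\Lambda^{k-1}\cE$ is uniquely of the form $\omega+c\wedge\eta$ with $\omega\in\Lambda^{k-1}\cE'$ and $\eta\in\Lambda^{k-2}\cE'$, and we put
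\begin{equation}
f_\tau(\omega+c\wedge\eta)=g_\tau(\omega)+g_{\tau^-}(\eta).\label{eq:f}
\end{equation}
Database $n$ receives the matrices, in the standard bases, of the maps $f_\tau$ for all words $\tau$ that end in $n$. It answers each $f_\tau$ as a block of order $|\tau|$.

\subsection{Proof of Correctness, Privacy and Optimality}
\begin{lemma}
The scheme satisfies (\ref{eq:corr}) and always downloads $L/C$ symbols.
\end{lemma}
\begin{proof}
The block of the word $(1)$ yields $c\otimes g_{(1)}(1)$. Let $|\tau|=k\ge2$ and $\omega\in\Lambda^{k-1}\cE'$. Then $\partial\omega\in\cE'\otimes\Lambda^{k-2}\cE'$, and $f_{\tau^-}$ agrees with $g_{\tau^-}$ on $\Lambda^{k-2}\cE'$. So (\ref{eq:leib}) and (\ref{eq:f}) give
\[
c\otimes g_\tau(\omega)=(1\otimes f_\tau)\partial(c\wedge\omega)+(1\otimes f_{\tau^-})\partial\omega .
\]
The two terms on the right are known from the blocks of $\tau$ and $\tau^-$. The vectors $g_\tau(\omega)$, over all words, span $\F^L$, so the user obtains $cW$. The download is
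\[
\sum_{k=1}^K(N-1)^{k-1}\binom Kk=\frac{N^K-1}{N-1}=\frac LC .
\]
\end{proof}

\begin{lemma}
The scheme satisfies (\ref{eq:priv}).
\end{lemma}
\begin{proof}
The query to database $n$ is a linear map from $\bigoplus_{\tau\text{ ends in }n}\Lambda^{|\tau|-1}\cE$ to $\F^L$, and this domain does not depend on $c$. By (\ref{eq:f}) the map equals $G\circ J_n$, where $J_n$ sends the summand of $\tau$ isomorphically onto the sum of the summands of $\tau$ and $\tau^-$ (of $\tau$ alone if $|\tau|=1$). Distinct words ending in $n$ have distinct parents, and these parents do not end in $n$. Hence $J_n$ is injective. Since $G$ is a uniform isomorphism, $G\circ J_n$ is uniform over all injective linear maps on this domain, for every $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:worst}: Achievability for Arbitrary $L$}\label{sec:arb}
We use the concatenation argument of \cite{SJ_L}, together with the following form of the scheme in \cite{SRR}. Suppose that the messages have $r\le N-1$ symbols. The user draws $B\in\F^{K\times r}$ uniformly. Database $1$ receives $B$, and for $i\in[1:r]$, database $i+1$ receives the matrix obtained by adding $c^T$ to column $i$ of $B$. Each of these databases returns the inner product of its matrix with $W$. Every query is uniform, and answer $i+1$ minus answer $1$ is symbol $i$ of $cW$. The cost is $r+1$.

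Now write $L=mN^{K-1}+R$ with $0\le R<N^{K-1}$. Apply the scheme of Section \ref{sec:ach} to $m$ groups of $N^{K-1}$ columns of $W$. Split the other $R$ columns into $\lceil R/(N-1)\rceil$ groups of at most $N-1$ columns, and apply the short scheme to each. With independent randomness for the groups, the query to a database has a product distribution whose factors do not depend on $c$. So the combined scheme is private, and it is clearly correct. Its cost is
\begin{equation}
\frac{mN^{K-1}}C+R+\left\lceil\frac R{N-1}\right\rceil,\label{eq:cost}
\end{equation}
where the first term is an integer. On the other hand,
\[
\frac RC=R+\frac{R-\epsilon}{N-1},\qquad\epsilon=\frac R{N^{K-1}}\in[0,1).
\]
As $R$ is an integer, $\lceil(R-\epsilon)/(N-1)\rceil=\lceil R/(N-1)\rceil$. Therefore (\ref{eq:cost}) equals $\lceil L/C\rceil$, and Theorem \ref{thm:worst} follows.

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}
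Sufficiency is contained in Theorem \ref{thm:worst}. For necessity, we first extract the conditions under which the converse of \cite{SJ_PIR} is tight, as was done for PIR in \cite{TSC,ZX}. Because every combination is a candidate, we obtain a condition for every subspace of $\F^K$. Section \ref{sec:eq} does not assume linearity and will be used again for Theorem \ref{thm:gen}.

\subsection{Equality Conditions}\label{sec:eq}
From now on $\mathcal{C}=\F^K\setminus\{0\}$. We identify a query with the function $\varphi$ of $W$ that it asks for, and consider only queries of positive probability. A \emph{$c$-tuple} is a tuple $(\varphi_1,\dots,\varphi_N)$ that is sent with positive probability under demand $c$. By (\ref{eq:priv}),
\begin{equation}
\text{every query belongs to some $c$-tuple, for every $c\ne0$.}\label{eq:every}
\end{equation}
For a subspace $U\subseteq\F^K$, define
\[
\rho_\varphi(U)=H\big(\varphi(W)\mid W+U^L\big),
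\]
the entropy of the answer when only the $U$-coset of $W$ is known. Clearly $\rho_\varphi(0)=0$ and $\rho_\varphi$ is non-decreasing. It is also submodular:
\begin{equation}
\rho_\varphi(U+U')-\rho_\varphi(U')\le\rho_\varphi(U)-\rho_\varphi(U\cap U').\label{eq:sub}
\end{equation}
To see this, write $U=(U\cap U')\oplus U_1$, $U'=(U\cap U')\oplus U_2$ and $\F^K=(U+U')\oplus U_3$, and let $Z_i$ be the component of $W$ in $U_i^L$. The two sides of (\ref{eq:sub}) are $I(\varphi(W);Z_1\mid Z_3)$ and $I(\varphi(W);Z_1\mid Z_2,Z_3)$, and the $Z_i$ are independent.

\begin{lemma}\label{lem:tight}
In a capacity achieving scheme, every $c$-tuple has the following properties.
\begin{enumerate}
\item[(T1)] If $U\not\subseteq c^\perp$ and $W$ is uniform on any one $U$-coset, then $\varphi_1(W),\dots,\varphi_N(W)$ are mutually independent.
\item[(T2)] If $V\subseteq c^\perp$, then $\varphi_1,\dots,\varphi_N$ induce the same partition of every $V$-coset. In particular, the numbers $\rho_{\varphi_n}(V)$ have a common value $\rho(V)$.
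\item[(T3)] If $U\not\subseteq c^\perp$, then $\sum_n\rho_{\varphi_n}(U)=L+\rho(U\cap c^\perp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\not\subseteq c^\perp$ and $V=U\cap c^\perp$, and put $A=(\varphi_1(W),\dots,\varphi_N(W))$. On a $U$-coset, $cW$ is uniform on $\F^L$ and its level sets are $V$-cosets. By (\ref{eq:corr}), $A$ determines $cW$. Hence
\begin{equation}
\sum_n\rho_{\varphi_n}(U)\ge H(A\mid W+U^L)=L+H(A\mid W+V^L)\ge L+\frac1N\sum_n\rho_{\varphi_n}(V).\label{eq:chain}
\end{equation}
Let $h(U)$ be the expectation of $\sum_n\rho_{\varphi_n}(U)$ over the queries. It does not depend on $c$, by (\ref{eq:priv}). Every hyperplane $V$ of $U$ has the form $U\cap c^\perp$, so $h(U)\ge L+h(V)/N$ for all such $V$. By induction,
\begin{equation}
h(U)\ge L\sum_{i=0}^{\dim U-1}N^{-i}.\label{eq:hlow}
\end{equation}
The expected download is at least $h(\F^K)$. So in a capacity achieving scheme (\ref{eq:hlow}) is tight for $U=\F^K$. If it is tight for $U$, then it is tight for every hyperplane of $U$. It is therefore tight for all subspaces, and (\ref{eq:chain}) holds with equality for every $c$, every $c$-tuple and every $U\not\subseteq c^\perp$.

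Equality in the first step of (\ref{eq:chain}) is (T1). Equality in the last step says that, given the $V$-coset, each answer determines all the others. This is (T2), since every $V\subseteq c^\perp$ arises from $U=V+\spn x$ with $cx\ne0$. Property (T3) follows.
\end{proof}

Define the \emph{deficit} of a query at $U$ by
\[
\Delta_\varphi(U)=L-(N-1)\rho_\varphi(U).
\]
It is non-increasing in $U$, and $\Delta_\varphi(0)=L$. For a $c$-tuple, $U\not\subseteq c^\perp$ and $V=U\cap c^\perp$, let $\Delta(V)$ be the common deficit at $V$. Rearranging (T3) in two ways gives
\begin{align}
\Delta(V)&=\sum_{n=1}^N\big(\rho_{\varphi_n}(U)-\rho(V)\big),\label{eq:inc}\\
\Delta(V)&=\sum_{n=1}^N\Delta_{\varphi_n}(U).\label{eq:split}
\end{align}
By (\ref{eq:every}) and (\ref{eq:inc}), $\Delta_\varphi(V)\ge0$ for every query $\varphi$ and every proper subspace $V$.

All our lower bounds come from (\ref{eq:split}). The deficit starts at $L$, and it is divided among the databases each time the dimension grows by one. We will show that it cannot always pass whole to one database. Since a positive deficit cannot be arbitrarily small, $L$ must be large.

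\subsection{Linear Schemes Divide the Deficit Equally}
\begin{lemma}\label{lem:const}
In a capacity achieving linear scheme with $q\ge3$, $\rho_\varphi(U)$ depends only on $\varphi$ and $\dim U$.
\end{lemma}
\begin{proof}
Fix a $c$-tuple and $V\subseteq c^\perp$. Let $\cA_n$ be the space of matrices $a\in\F^{K\times L}$ for which $\langle a,W\rangle$ is a linear combination of the symbols of $\varphi_n(W)$. Put
\[
\cA_n^V=\{a\in\cA_n:v^Ta=0\text{ for all }v\in V\},\qquad R_n(x)=\{x^Ta:a\in\cA_n^V\}\subseteq\F^L .
\]
Then $\rho(V)=\dim\cA_n-\dim\cA_n^V$ and $\dim R_n(x)=\rho_{\varphi_n}(V+\spn x)-\rho(V)$.

By (T1) for $U=\F^K$, the sum of the spaces $\cA_n$ is direct. By (\ref{eq:corr}), it contains $c^Ty$ for every row vector $y\in\F^L$. So there are unique linear maps $a_n:\F^L\to\cA_n$ with $c^Ty=\sum_na_n(y)$. Let
\[
Y=\{y\in\F^L:a_n(y)\in\cA_n^V\text{ for all }n\}.
\]
By (T2), all $\cA_n$ restrict to the same $\rho(V)$-dimensional space of functionals on $V^L$. The restrictions of $a_1(y),\dots,a_N(y)$ lie in this space and sum to zero, because $V\subseteq c^\perp$. Hence $\dim Y\ge L-(N-1)\rho(V)=\Delta(V)$.

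Let $cx=1$. For $y\in Y$ we have $y=\sum_nx^Ta_n(y)$, so $Y\subseteq\sum_nR_n(x)$. By (\ref{eq:inc}), $\sum_n\dim R_n(x)=\Delta(V)$. Therefore $Y=\bigoplus_nR_n(x)$, and the map
\[
P_n(x):Y\to Y,\qquad y\mapsto x^Ta_n(y),
\]
is a projection with image $R_n(x)$.

Now let $cx=cx'=1$, and consider
\[
P(\lambda)=(1-\lambda)P_n(x)+\lambda P_n(x').
\]
For $\lambda\in\F$ this equals $P_n((1-\lambda)x+\lambda x')$, so it is a projection. The entries of $P(\lambda)^2-P(\lambda)$ are polynomials of degree at most $2$ with $q\ge3$ roots, so they vanish identically. Consequently
\[
\operatorname{rank}P(\lambda)+\operatorname{rank}(I-P(\lambda))=\dim Y
\]
holds both over the rational function field $\F(\lambda)$ and at each $\lambda\in\F$. Substituting a value for $\lambda$ cannot increase either rank, so it changes neither. Taking $\lambda=0,1$ gives $\dim R_n(x)=\dim R_n(x')$.

Finally, take any query $\varphi$, any subspace $V$ and any $x,x'\notin V$. There is a $c$ with $V\subseteq c^\perp$ and $cx,cx'\ne0$. After rescaling $x$ and $x'$, (\ref{eq:every}) and the previous paragraph give $\rho_\varphi(V+\spn x)=\rho_\varphi(V+\spn{x'})$. Any two subspaces of equal dimension are joined by a sequence of such exchanges of one vector.
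\end{proof}

Write $\Delta_\varphi(j)$ for the deficit of $\varphi$ at subspaces of dimension $j$, and let $1\le j\le K-1$. The hyperplane $c^\perp$ contains a subspace of dimension $j$, so by (T2) all queries of a $c$-tuple have the same $\Delta_\varphi(j)$. There is also a subspace of dimension $j$ outside $c^\perp$, so (\ref{eq:split}) gives $\Delta_\varphi(j)=\Delta_\varphi(j-1)/N$. Thus $\Delta_\varphi(K-1)=L/N^{K-1}$. Deficits of linear queries are integers, so $N^{K-1}$ divides $L$. This proves Theorem \ref{thm:lin}.

\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}
\subsection{Achievability for $N=q=2$}
Part (a) uses the two-database scheme of \cite{CGKS}, with the empty answer omitted as in \cite{TSC}. A fixed length form of it appears in \cite{MM}. The user draws $v\in\F_2^K$ uniformly, and sends $v$ to one database and $v+c$ to the other. A database that receives $u$ returns $uW$ if $u\ne0$, and nothing otherwise. Each query is uniform, and $vW+(v+c)W=cW$. The expected download is $2L(1-2^{-K})=L/C$.

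In the rest of this section we fix an arbitrary capacity achieving scheme.

\subsection{Integrality of Deficits}
The entropies of non-linear answers could in principle be arbitrary real numbers. The next lemma rules this out.

\begin{lemma}\label{lem:unif}
Let $\varphi$ be a query. For every subspace $U$, the non-empty fibers of $\varphi$ within any one $U$-coset have equal size. For every proper subspace $V$, $s\rho_\varphi(V)$ is an integer.
\end{lemma}
\begin{proof}
We prove the first claim by induction on $\dim U$, the case $U=0$ being trivial. Fix a $U$-coset $\Omega$, a demand $c$ with $U\not\subseteq c^\perp$, and a $c$-tuple that contains $\varphi$. Put $V=U\cap c^\perp$. Let $\pi$ and $\pi_n$ be the distributions of $\varphi(W)$ and $\varphi_n(W)$ for $W$ uniform on $\Omega$. For $z_n$ in the support of $\pi_n$, call
\[
\{w\in\Omega:\varphi_n(w)=z_n\text{ for all }n\}
\]
a \emph{cell}. By (T1) its probability is $\prod_n\pi_n(z_n)$. By (\ref{eq:corr}) it lies in a single $V$-coset. By (T2) the cells are exactly the non-empty fibers of $\varphi$ within the $V$-cosets of $\Omega$.

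If $\dim U=1$, every cell is a single point. Then $\prod_n\pi_n(z_n)$ is constant, so every $\pi_n$ is uniform on its support.

Let $\dim U\ge2$. Take a $V$-coset that contains a cell of largest probability. By induction all its cells have this probability, so each of them maximizes every factor $\pi_n(z_n)$. Thus $\pi(\varphi(w))$ takes its maximum over $\Omega$ at every point $w$ of this $V$-coset. By (\ref{eq:every}), we may repeat the argument with a demand for which the hyperplane is some $V'\ne V$, this time using a cell of smallest probability. We obtain a $V'$-coset in $\Omega$ on which $\pi(\varphi(w))$ takes its minimum over $\Omega$. Since $V+V'=U$, the two cosets intersect. So the maximum equals the minimum, and the first claim follows.

It follows that the number of values of $\varphi$ on a coset divides the size of the coset, and hence is a power of $p$. Let $V$ be proper and $x\notin V$. Put $U=V+\spn x$ and choose $c$ with $U\cap c^\perp=V$. All cells of a $U$-coset now have equal size, so $\varphi$ takes equally many values on all $V$-cosets inside it. As $x\notin V$ is arbitrary, $\varphi$ takes the same number $p^e$ of values on every $V$-coset. Therefore $\rho_\varphi(V)=e/s$.
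\end{proof}

For $j\in[0:K-1]$, let $\mu_j$ be the least positive value of $\Delta_\varphi(V)$ over all queries $\varphi$ and all subspaces $V$ of dimension $j$. Positive values exist for every $j$, by induction from (\ref{eq:split}). By Lemma \ref{lem:unif},
\begin{equation}
\mu_0=L,\qquad\mu_j\ge1/s.\label{eq:mu}
\end{equation}

Fix $j\le K-2$ and a subspace $V$ of dimension $j$ at which $\mu_j$ is attained. Let $\Phi$ be the set of queries with $\Delta_\varphi(V)=\mu_j$. If $V\subseteq c^\perp$, then by (T2) a $c$-tuple has either all or none of its queries in $\Phi$. In the former case we call it \emph{admissible}. For an admissible $c$-tuple and a vector $x$ with $cx=1$, the $N$ numbers $\Delta_{\varphi_n}(V+\spn x)$ are non-negative and sum to $\mu_j$. We call them a \emph{split}. Every positive part of a split is at least $\mu_{j+1}$, so
\begin{equation}
\text{if some split has at least $m$ positive parts, then }\mu_j\ge m\,\mu_{j+1}.\label{eq:step}
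\end{equation}

\subsection{Converse for $(N,q)\neq(2,2)$}
\begin{lemma}\label{lem:two}
If $(N,q)\ne(2,2)$ and $j\le K-2-\lfloor\log_qN\rfloor$, then some split has at least two positive parts.
\end{lemma}
\begin{proof}
Suppose that every split has a single positive part, which must equal $\mu_j$.

\medskip\noindent{\bf Step 1: $N$ is a power of $q$.} For $\varphi\in\Phi$, define
\[
\cI_\varphi=\{x\in\F^K:\rho_\varphi(V+\spn x)=\rho_\varphi(V)\}.
\]
By (\ref{eq:sub}), this is a subspace containing $V$, and $\rho_\varphi(\cI_\varphi)=\rho_\varphi(V)$.

Consider an admissible $c$-tuple and write $\cI_n=\cI_{\varphi_n}$. By (T2), the subspace $\cI_0=\cI_n\cap c^\perp$ does not depend on $n$. So each set $S_n=\{x\in\cI_n:cx=1\}$ is either empty or a coset of $\cI_0$. By our supposition, every $x$ with $cx=1$ lies in exactly one $S_n$. Hence exactly $q^i$ of these sets are non-empty, where $i=K-1-\dim\cI_0$. In particular $i\le\lfloor\log_qN\rfloor$, so $\dim\cI_0>j$. By (\ref{eq:every}), it follows that $\cI_\varphi\ne V$ for every $\varphi\in\Phi$.

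Choose $\varphi\in\Phi$ for which $\dim\cI_\varphi$ is smallest. Choose $c$ with $V\subseteq c^\perp$ and $\cI_\varphi\not\subseteq c^\perp$, and fix a $c$-tuple containing $\varphi$ for the rest of the proof. If some $S_n$ were empty, then $\cI_n=\cI_0$ would be smaller than $\cI_\varphi$. So all $S_n$ are non-empty, and $N=q^i=p^{si}$. Since $(N,q)\ne(2,2)$, we have $N\ge3$, and therefore $N\ge si+2$.

Pick $x_n\in S_n$ for each $n$. Modulo $\cI_0$, these are $N\ge si+2$ points in an affine space of dimension $si$ over $\F_p$. So there are $\gamma_1,\dots,\gamma_N\in\F_p$, not all zero, with
\begin{equation}
\sum_n\gamma_n=0,\qquad\sum_n\gamma_nx_n\in\cI_0.\label{eq:dep}
\end{equation}

\noindent{\bf Step 2: The dependency contradicts (T1).} For a value $z$ of $\varphi_n$, let
\[
T_n(z)=\varphi_n^{-1}(z)+V^L,\qquad T_n'(z)=\{w\in T_n(z):cw=0\}.
\]
Since $\rho_{\varphi_n}(\cI_n)=\rho_{\varphi_n}(V)$, the answer $\varphi_n(W)$ has the same distribution on all $V$-cosets inside one $\cI_n$-coset. So $T_n(z)$ is invariant under translation by $\cI_n^L$. In particular, for every row vector $a\in\F^L$,
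\begin{equation}
\{w\in T_n(z):cw=a\}=T_n'(z)+x_na.\label{eq:slice}
\end{equation}

By (T1) for $U=\F^K$, every combination $(z_1,\dots,z_N)$ of values is attained at some $w$. Put $a=cw$. By (T2) for the subspace $c^\perp$, the set $\{w'\in\varphi_n^{-1}(z_n):cw'=a\}$ is the same for all $n$. Adding $V^L$ and using (\ref{eq:slice}), we get
\begin{equation}
T_n'(z_n)=T_1'(z_1)+(x_1-x_n)a\qquad\text{for all }n.\label{eq:transl}
\end{equation}
Hence all sets $T_n'(z)$ are translates of one set $T\subseteq(c^\perp)^L$. Let $\Gamma$ be the group of translations that preserve $T$. It contains $\cI_0^L$. Write $T_n'(z)=T+u_n(z)$, where $u_n(z)$ is a well defined element of the $\F_p$-vector space $(c^\perp)^L/\Gamma$. In this space, (\ref{eq:transl}) and (\ref{eq:dep}) give
\[
\sum_n\gamma_nu_n(z_n)=-\Big(\sum_n\gamma_nx_n\Big)a=0.
\]
The values $z_n$ can be varied one at a time, so $u_m$ is constant for any $m$ with $\gamma_m\ne0$. By (\ref{eq:slice}), $T_m(z)$ is then the same for all $z$. These sets cover $\F^{K\times L}$, so each of them is the whole space. Thus $\varphi_m$ takes all its values on every $V$-coset, and by Lemma \ref{lem:unif} it takes them equally often. This gives $\rho_{\varphi_m}(V)=\rho_{\varphi_m}(\F^K)$, that is, $\cI_m=\F^K$. Then $S_m$ contains every $x$ with $cx=1$, which is impossible because the $N$ sets $S_n$ are non-empty and disjoint.
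\end{proof}

Put $r=K-1-\lfloor\log_qN\rfloor$. If $r\le0$, part (b) is trivial. Otherwise, Lemma \ref{lem:two} and (\ref{eq:step}) give $\mu_j\ge2\mu_{j+1}$ for $j\in[0:r-1]$. By (\ref{eq:mu}), $L\ge2^r\mu_r\ge2^r/s$, which is part (b).

\subsection{Converse for $q>N$}
\begin{lemma}\label{lem:all}
If $t\ge2$, $q^{t-1}\ge N^{t+3}$ and $j\le K-t$, then some split has $N$ positive parts.
\end{lemma}
\begin{proof}
Let $\varphi$ be the query sent to a uniformly random database, conditioned on $\varphi\in\Phi$. By (\ref{eq:priv}), its distribution does not depend on the demand. For each subspace $U\supseteq V$, define the random variable
\[
X_U=N^{\dim U-j}\,\Delta_\varphi(U)/\mu_j ,
\]
so that $X_V=1$. Let $U,U'\supseteq V$ with $U'\subseteq c^\perp$ and $U\not\subseteq c^\perp$. Generate $\varphi$ under demand $c$, by first drawing an admissible tuple and then a uniform database. Given the tuple, $X_{U'}$ is constant by (T2), and the mean of $X_U$ is $X_{U\cap c^\perp}$ by (\ref{eq:split}). Therefore
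\begin{equation}
\E[X_UX_{U'}]=\E[X_{U\cap c^\perp}X_{U'}].\label{eq:gram}
\end{equation}
Repeated use of (\ref{eq:gram}) with $U'=V$ shows that every $X_U$ has mean $1$.

Fix $U\supseteq V$ of dimension $j+t$. Let $B$ range over the subspaces of dimension $j+1$ between $V$ and $U$. There are at least $q^{t-1}$ of them. For $B\ne B'$, choosing $c$ with $B'\subseteq c^\perp$ and $B\not\subseteq c^\perp$ gives $\E[X_BX_{B'}]=1$. Cutting $U$ down to $B$ by hyperplanes that contain $B$ gives $\E[X_UX_B]=\E[X_B^2]$. So the $X_B$ are pairwise uncorrelated, and $\operatorname{Cov}(X_U,X_B)=\Var X_B$. It follows that
\begin{equation}
0\le\Var\Big(X_U-\sum_BX_B\Big)=\Var X_U-\sum_B\Var X_B.\label{eq:bessel}
\end{equation}

Next we bound $\Var X_U$. Take an admissible $c$-tuple with $U\not\subseteq c^\perp$, and put
\[
\delta=\Delta(U\cap c^\perp)\in[0,\mu_j],\qquad k_n=\rho_{\varphi_n}(U)-\rho(U\cap c^\perp)\ge0.
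\]
Then $\Delta_{\varphi_n}(U)=\delta-(N-1)k_n$, and $\sum_nk_n=\delta$ by (\ref{eq:inc}). Hence
\[
\frac1N\sum_n\Delta_{\varphi_n}(U)^2=\frac{(2-N)\delta^2+(N-1)^2\sum_nk_n^2}N\le N\delta^2\le N\mu_j\delta .
\]
Since $X_{U\cap c^\perp}$ has mean $1$, we have $\E\delta=\mu_jN^{1-t}$. Therefore $\E X_U^2\le N^{t+2}$, and $\Var X_U<N^{t+2}$.

Suppose that every split has a zero part. Then each $X_B$ vanishes with probability at least $1/N$, so $\Var X_B\ge1/N$. Now (\ref{eq:bessel}) gives $q^{t-1}/N<N^{t+2}$, contrary to the hypothesis.
\end{proof}

If $K<t$, part (c) is trivial. Otherwise, Lemma \ref{lem:all} and (\ref{eq:step}) give $\mu_j\ge N\mu_{j+1}$ for $j\in[0:K-t]$. By (\ref{eq:mu}), $L\ge N^{K+1-t}/s$. This completes the proof of Theorem \ref{thm:gen}.

\section{Conclusion}
Private linear computation and PIR were known to have the same capacity. We have shown that they also have the same optimal worst case download cost, $\lceil L/C\rceil$, at every message length. They differ when the download is measured in expectation. If all combinations are candidates, then for $q\ge3$ linear schemes reach capacity only at multiples of $N^{K-1}$, and for $(N,q)\ne(2,2)$ no scheme of any kind reaches it with a length subexponential in $K$.

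For the expected download cost, some gaps remain. When $q\le N$ and $(N,q)\ne(2,2)$, our bounds place the base of the exponential growth of $L_{\min}$ between $2$ and $N$, and for $q=2$ we have not determined it even for linear schemes. Our lower bounds also use all combinations. It would be of interest to identify the smaller candidate sets for which, as in PIR, a message length independent of $K$ is enough.

\end{document}
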